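# The phase diagram of minimizing nonlocal Delaunay surfaces in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the volume-constrained minimizers of the periodic fractional perimeter introduced by Dávila, del Pino, Dipierro and Valdinoci. In all sufficiently high dimensions, uniformly in $s\in(0,1)$, the straight cylinder is the unique minimizer exactly when its radius is at least its stability radius. Below that radius the minimizers are connected unduloids, down to asymptotically the volume of a ball whose diameter is the period. At smaller volumes they are arrays of disjoint droplets. In every dimension we also obtain a cylinder threshold of optimal order $\sqrt n$, uniform in $s$, and the optimal rate at which small minimizers become round.

## 1. Introduction

Let $n\ge2$, $m=n-1$, $s\in(0,1)$, and write $X=(x,y)\in\mathbb R\times\mathbb R^m$. For a set $E$ that is $L$-periodic in $x$, put
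$$P(E)=\int_{E\cap\{|x|<L/2\}}\int_{\mathbb R^n\setminus E}\frac{dZ\,dX}{|X-Z|^{n+s}} .$$
Let $I(\mu)$ be the infimum of $P$ among sets of volume $\mu$ per period. A set attaining it is a *minimizer*. Uniqueness is understood up to translations and null sets. We write $C_R=\{|y|<R\}$, and $\operatorname{Per}_s$ for the usual fractional perimeter. In this introduction $L=1$, and $R,\rho$ are defined by
$$\mu=|B^m|R^m=|B^n|\rho^n .$$

### Previous results

* Dávila, del Pino, Dipierro and Valdinoci [DDDV] minimized $P$ among the sets
$$E=\{|y|<u(x)\},\qquad u\text{ even, periodic, and nonincreasing on }[0,L/2].\tag{1.1}$$
They proved that the Fraenkel asymmetry of one period is $O(\mu^{(n^2-s^2)/(2n^2(n-1))})$ as $\mu\to0$. They asked whether cylinders minimize for large $\mu$.
* Cabré, Csató and Mas [CCM, Theorem 1.1] proved that minimizers among all periodic sets exist, and that each has the form (1.1) after a translation. So the minimizers of [DDDV] are those considered here, and we always normalize them as in (1.1).
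* Seo proved that the cylinder is the unique minimizer for $R\ge14$ when $n=2$ [S1], and for $R\ge T_{m,s}/2\pi$ in general [S2, Corollary 1.3]. His explicit threshold satisfies $T_{m,s}\ge c\,sn/(1-s)$ for $n\ge4$. He does not determine the optimal radius.
* Near-cylinders of constant nonlocal mean curvature were constructed by bifurcation in [CFW]. Bruera [B] obtained instability results for the planar ones. To my knowledge, no minimizer was known to be connected and different from a cylinder. For the classical perimeter, such minimizers exist for $n\ge10$ and not for $n\le8$ [PR].

### New results

For $n\ge3$ let
$$\kappa(h)=\int_{S^{m-1}}\int_{S^{m-1}}\frac{d\theta\,d\theta'}{(h^2+|\theta-\theta'|^2)^{(n+s)/2}} .$$
Let $R_*=R_*(n,s)$ be the unique positive solution of
$$2\int_0^\infty(1-\cos 2\pi R_*h)\,\kappa(h)\,dh=(n-3+s)\int_0^\infty h^2\kappa(h)\,dh .\tag{1.2}$$
We show in Section 3 that the second variation of the cylinder in the first Fourier mode changes sign at $R_*$, and that $4\pi^2R_*^2=n+O(1)$ as $n\to\infty$, uniformly in $s$.

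**Theorem 1 (phase diagram).** There is an absolute constant $n_0$, and for each $\varepsilon\in(0,\frac12)$ a constant $n_1(\varepsilon)$, such that the following holds for every $s\in(0,1)$.

**(a) Cylinders.** If $n\ge n_0$, then $C_R$ is a minimizer if and only if $R\ge R_*$. It is then the unique minimizer, including when $R=R_*$.

**(b) Unduloids.** If $n\ge n_1(\varepsilon)$, $\rho\ge\frac12+\varepsilon$ and $R<R_*$, then every minimizer satisfies $0<\inf u<\sup u<\infty$. Its boundary is a connected $C^1$ hypersurface of revolution that is not a cylinder.

**(c) Droplets.** If $n\ge n_1(\varepsilon)$ and $\rho\le\frac12-\varepsilon$, then every minimizer satisfies $u(x)=0$ for $(1+\varepsilon)\rho<|x|\le\frac12$.

Since $R_*\sim\sqrt n/2\pi$, the range in (b) is nonempty for large $n$.

**Theorem 2 (cylinders in every dimension).** There is an absolute constant $C$ such that, for all $n\ge2$ and $s\in(0,1)$, the cylinder is the unique minimizer whenever $R\ge C\sqrt n$.

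By Theorem 1(a), the order $\sqrt n$ is optimal.

Let $\operatorname{Def}(F)=\inf|F\Delta B|/|F|$, the infimum being over balls with $|B|=|F|$.

**Theorem 3 (optimal small-volume rate).** For all $n\ge2$ and $s\in(0,1)$ there are $\mu_0,C>0$ with the following property. If $E$ is a minimizer of volume $\mu<\mu_0$ and $F=E\cap\{|x|<\frac12\}$, then $F\subset B_{C\rho}$ and
$$C^{-1}\mu^{(n+s+2)/n}\le\operatorname{Def}(F)\le C\mu^{(n+s+2)/n}.$$

The constant $n_0$ comes from a compactness argument and is not computed. Some restriction on the dimension is necessary in (a); see Remark 6.1.

### Method and credit

We write the perimeter deficit as a nonlocal Dirichlet energy of $u^{m/2}$ minus an entropy. As $n\to\infty$, minimality of the cylinder becomes the sharp logarithmic Sobolev inequality on the circle. A fourth-order estimate, which needs no regularity of $u$, turns this limit into an exact statement for finite $n$.

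The competition between interaction of slices and concavity also underlies [S1, S2]. The length scale $n^{-1/2}$ is familiar from formal large-dimension expansions for black strings [ST]. Section 5 uses an averaging device in the spirit of [BBM]. Section 7 adapts the nonlocal calibrations of Cabré [C] and Pagliari [P].

## 2. Preliminaries

Put $\sigma=s/m$.

**Lemma 2.1.** For fixed $L$, the function $I(\mu)/\mu$ is nonincreasing and $I(\mu)/\mu^{1-\sigma}$ is nondecreasing. If $C_R$ is a minimizer and $R'>R$, then $C_{R'}$ is the unique minimizer of its volume.

*Proof.* By Plancherel's theorem,
$$P(E)=c\sum_{k\in(2\pi/L)\mathbb Z}\int_{\mathbb R^m}(k^2+|\eta|^2)^{s/2}|\widehat{\chi_E}(k,\eta)|^2\,d\eta .$$
Let $E^t$ be the image of $E$ under $(x,y)\mapsto(x,ty)$. Passing to $E^t$ replaces the multiplier by $t^m(k^2+t^{-2}|\eta|^2)^{s/2}$. Hence $P(E^t)\le t^mP(E)$ for $t>1$, and $P(E^t)\le t^{m-s}P(E)$ for $t<1$. This proves both monotonicity statements.

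The second inequality is strict unless $E$ is independent of $x$. If $E$ minimizes at the volume of $C_{R'}$ and $t=R/R'$, then
$$P(C_R)\le P(E^t)\le t^{m-s}P(E)\le t^{m-s}P(C_{R'})=P(C_R).$$
So $E$ is a cylinder. ∎

We use the following known regularity results. Suppose that
$$\operatorname{Per}_s(E;B_r(X))\le \operatorname{Per}_s(G;B_r(X))+\Lambda|E\Delta G|\quad\text{whenever }E\Delta G\subset B_r(X),\ r\le r_1.\tag{2.1}$$
Then $|E\cap B_r(X)|\ge cr^n$ for $X\in\partial E$ and $r\le r_0$, where $c,r_0$ depend only on $n,s,\Lambda,r_1$ ([CG, Proposition 4.1]; see also [FFMMM, Section 3]). Moreover, $\partial E$ is $C^1$ outside a closed set of Hausdorff dimension at most $n-3$ ([CG, SV], as stated in [CN, Theorem 3.3]).

**Lemma 2.2.** A minimizer satisfies (2.1) with $r_1=L/4$ and $\Lambda=I(\mu)/\mu+C_{n,s}L^{-s}$. Its profile $u$ is bounded. If $n\ge3$ and $\inf u>0$, its boundary is $C^1$.

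*Proof.* Repeat the modification $G$ periodically to obtain $G'$, and let $\psi=\chi_G-\chi_E$. Then
$$P(G')-P(E)=\operatorname{Per}_s(G;B_r)-\operatorname{Per}_s(E;B_r)-\sum_{k\ne0}\iint\frac{\psi(X)\psi(Z)}{|X-Z+kLe_1|^{n+s}} .$$
The sum has absolute value at most $C_{n,s}L^{-s}|E\Delta G|$. By Lemma 2.1, the left side is at least $-|E\Delta G|\,I(\mu)/\mu$. This gives (2.1).

By monotonicity,
$$2|x|\,|B^m|\,u(x)^m\le\mu\qquad(|x|\le L/2).\tag{2.2}$$
Thus $|E\cap B_{r_0}(X)|\to0$ as $|y|\to\infty$, and the density estimate bounds $u$. Finally, a singular point off the axis would generate an $(n-2)$-sphere of singular points, which is impossible. ∎

## 3. Reduction to one dimension

In Sections 3–7, $m$ is large, the constants $c,C$ are independent of $m$ and $s$, and $o(1)$ refers to $m\to\infty$.

Until Section 7.2 we rescale so that $E$ has the volume of $C_1$. The period is then $L=1/R$. Put $\omega=2\pi/L=2\pi R$. Let $\langle\cdot\rangle$ denote the mean over a period, and set
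$$f=u^m,\qquad w=u^{m/2},\qquad N=m+s-2,\qquad\alpha=\frac{n+s}2 .$$
Thus $\langle f\rangle=1$.

Let $A\subset\mathbb R^m$ be the annulus between the radii $r_1$ and $r_2$, and define
$$W(h;r_1,r_2)=\int_A\int_A\frac{dy\,dy'}{(h^2+|y-y'|^2)^{\alpha}}
=\int_{r_1}^{r_2}\!\!\int_{r_1}^{r_2}(rr')^{\frac{m-3-s}2}\,\kappa\Big(\sqrt{\tfrac{h^2+(r-r')^2}{rr'}}\Big)\,dr\,dr'.\tag{3.1}$$
Note that $W$ is superadditive under subdivision of $[r_1,r_2]$.

Let $\chi_x$ be the indicator of the slice of $E$ at $x$. In the definition of $P$, write $1-\chi_{x+h}=(1-\chi_x)+(\chi_x-\chi_{x+h})$ and symmetrize the second term. With $P_0=P(C_1)/L$, this gives
$$\frac{P(E)}L=P_0\langle f^{1-\sigma}\rangle+\int_0^\infty\big\langle W(h;u,u(\cdot+h))\big\rangle\,dh .\tag{3.2}$$

By the divergence theorem, the nonlocal mean curvature of $B^m$ is $s^{-1}\int_{S^{m-1}}|\theta-\theta'|^{2-m-s}d\theta'$. The first variation under dilations therefore gives
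$$s(m-s)P_0=\int_{\mathbb R}\frac{dh}{(1+h^2)^{\alpha}}\iint|\theta-\theta'|^{2-m-s}\,d\theta\,d\theta' .\tag{3.3}$$
Put $M=\int_0^\infty h^2\kappa\,dh$, and let $\nu$ be the probability measure $h^2\kappa(h)\,dh/M$ on $(0,\infty)$. Since $\int h^2(1+h^2)^{-\alpha}=N^{-1}\int(1+h^2)^{-\alpha}$, identity (3.3) says that $s(m-s)P_0=2NM$. Hence (3.2) becomes
$$\frac{m^2}{4ML}\big(P(E)-P(C_1)\big)=\mathcal D-N\langle e_\sigma(w)\rangle,\tag{3.4}$$
where
$$\mathcal D=\int\Big\langle\frac{m^2W(h;u,u(\cdot+h))}{4h^2\kappa(h)}\Big\rangle d\nu(h),\qquad
e_\sigma(w)=\frac{1+(1-\sigma)(w^2-1)-w^{2-2\sigma}}{2\sigma(1-\sigma)} .$$
We define $e_0$ by continuity. The fourth derivative of $e_\sigma$ is nonpositive, so
$$e_\sigma(1+v)\le v^2+\tfrac13(1-2\sigma)v^3\qquad(v\ge-1).\tag{3.5}$$
Put $\operatorname{Ent}=\langle f\log f\rangle$. For a minimizer this is finite, by Lemma 2.2. Since $f^{1-\sigma}\ge f(1-\sigma\log f)$, every minimizer satisfies
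$$\mathcal D\le N\langle e_\sigma(w)\rangle\le\frac{N\operatorname{Ent}}{2(1-\sigma)}\le m\operatorname{Ent}.\tag{3.6}$$

**Lemma 3.1.** The function $\gamma(h)=-h\kappa'(h)/(2\kappa(h))$ satisfies
$$1+\tfrac s2\le\gamma(h)\le1+\tfrac s2+mh .$$
Thus $h^{2+s}\kappa$ is nonincreasing and $e^{2mh}h^{2+s}\kappa$ is nondecreasing. The density of $\nu$ is nonincreasing, $\int h^2d\nu\le Cm^{-2}$, and $\nu((0,1/m))\ge c$.

*Proof.* Put $j=(m-1)/2$ and $b=|\theta-\theta'|^2/4$. Then $\kappa(h)$ is a constant multiple of
$$\int_0^1(h^2+4b)^{-\alpha}(b(1-b))^{j-1}db .$$
Let $\mathbf E$ be expectation with respect to the normalized integrand, and put $U=h^2/(h^2+4b)$. Then $\gamma=\alpha\mathbf EU$.

The $b$-derivatives of $(h^2+4b)^{-\alpha}(b(1-b))^j$ and of $(h^2+4b)^{1-\alpha}(b(1-b))^j$ integrate to zero. These two identities read
$$\gamma=1+\tfrac s2+\mathbf E[(2j-\alpha+\alpha U)b],\qquad
2(m-1-s)\mathbf Eb^2+(2s+2jh^2)\mathbf Eb=jh^2 .$$
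The second gives $\mathbf Eb\le(\mathbf Eb^2)^{1/2}\le h$. Since $0\le2j-\alpha+\alpha U\le m$, the bounds on $\gamma$ follow. They imply the monotonicity statements.

Integrating first in $h$ and then in $b$, Beta integrals give
$$\int h^2d\nu=\frac{3}{m+s-4}\cdot\frac{4(1-s)}{m-s}.$$
So $\nu((0,C/m))\ge\frac12$. Since the density is nonincreasing, $\nu((0,1/m))\ge c$. ∎

Define
$$\lambda(\omega)=\int\frac{2(1-\cos\omega h)}{h^2}\,d\nu(h).$$
The kernel $\kappa$ is a positive superposition of Gaussians and has infinite integral. Hence $\lambda$ increases strictly from $0$ to $\infty$. Equation (1.2) says that $\lambda(\omega_*)=N$, where $\omega_*=2\pi R_*$. By Lemma 3.1,
$$\omega^2-C\omega^4/m^2\le\lambda(\omega)\le\omega^2,\qquad\text{so}\qquad\omega_*^2=N+O(1).\tag{3.7}$$

For $f=1+t\cos\omega x$, dominated convergence in (3.1) shows that (3.4) equals $t^2(\lambda(\omega)-N)/8+o(t^2)$ as $t\to0$. Therefore
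$$C_R\text{ is not a minimizer when }R<R_*.\tag{3.8}$$

## 4. A coarse estimate

Let $f$ come from a profile of the form (1.1). Put
$$\varphi(t)=\langle1_{f>t}\rangle\le1/t,\qquad\tilde\varphi=\min(\varphi,1-\varphi).$$
For an interval $J$, let $\mathcal D_J$ be the value of $\mathcal D$ after truncating the values of $f$ to $J$. By superadditivity, $\sum\mathcal D_J\le\mathcal D$ for non-overlapping intervals.

Let $\Psi(t)=t\log(e/t)$ on $[0,1]$ and $\Psi=1$ on $[1,\infty)$. It is concave and nondecreasing. For $t\le1\le\Lambda$, the two cases $\Lambda t\le1$ and $\Lambda t>1$ give
$$\Psi(t)\le t\log\Lambda+\frac{\Psi(\Lambda t)}\Lambda,\qquad
\Psi(t)\le\max\Big\{\frac{1+\log\Lambda}\Lambda,\Psi(t)\Big\}\Psi(\Lambda t).\tag{4.1}$$
Also $(1+\log t)\varphi(t)\le\Psi(\varphi(t))$, so
$$\operatorname{Ent}\le2+\int_2^\infty\Psi(\varphi)\,dt .\tag{4.2}$$

**Lemma 4.1.** Let $L\ge2/m$, $0<A\le m$, and $J=[t_1,t_2]$ with $\frac18\le t_1<t_2\le\infty$. Then
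$$\int_J\Psi(mL\tilde\varphi)\,dt\le CL\Big(\frac{\mathcal D_J}A+AV\Big).$$
Here one may take $V=\langle f1_{f>t_1}\rangle$ or, if $t_2<\infty$, $V=t_2\langle1_{f<t_2}\rangle$.

*Proof.* Let $h\le1/m$ and $r_1<r_2$. Put $F=r_2^m$ and $\Delta=r_2^m-r_1^m$, and suppose $F\ge\frac18$. The interval $[r_1,r_2]$ contains $[r_2-\ell,r_2]$, where $\ell=r_2\Delta/(mF)\le r_2/m$.

In (3.1), keep only the pairs $r,r'$ in this smaller interval with $|r-r'|\le h$. They have area at least $\ell\min(h,\ell)$. For these pairs the argument of $\kappa$ is at most $2h/r_2\le4/m$. By Lemma 3.1, the integrand is then at least $c\,r_2^{m-1}\kappa(h)$. Hence
$$\frac{m^2W}{h^2\kappa(h)}\ge c\,\frac\Delta h\min\Big(m,\frac\Delta{hF}\Big)\ge c\Big(\frac{A\Delta}h-A^2F\,1_{\Delta\ne0}\Big).\tag{4.3}$$

Apply this to the values of the truncation $g$ of $f$ at $x$ and $x+h$. The mean of $F1_{\Delta\neq0}$ is at most $2V$. The superlevel sets are arcs, so
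$$\frac{\langle|g(\cdot+h)-g|\rangle}h=\frac2L\int_J\min\Big(1,\frac{L\tilde\varphi}h\Big)dt.\tag{4.4}$$
Finally, Chebyshev's inequality for two nonincreasing functions and Lemma 3.1 give
$$\int_0^{1/m}\min(1,l/h)\,d\nu\ge c\,m\int_0^{1/m}\min(1,l/h)\,dh=c\,\Psi(ml).$$
Integrating (4.3) over $(0,1/m)$ proves the lemma. ∎

**Corollary 4.2.** If $m^{-1/2}\le L\le2$, every minimizer satisfies
$$\operatorname{Ent}\le C\log m,\qquad L\varphi(\tfrac12)\ge c\,(m\log m)^{-1/2}.$$

*Proof.* Use (4.2), the first inequality of (4.1) with $\Lambda=mL$, and Lemma 4.1 with $J=[2,\infty)$ and $A=m$. They give $\operatorname{Ent}\le C+\log(mL)+C\mathcal D/m^2$. By (3.6), $\operatorname{Ent}\le C\log m$ and $\mathcal D\le Cm\log m$.

Put $l=L\varphi(\frac12)$. We may assume $\varphi(\frac12)\le\frac12$. By concavity, $\Psi(mL\varphi(t))\ge\Psi(ml)L\varphi(t)/l$ for $t\ge\frac12$. Also $\int_{1/2}^\infty\varphi\ge\frac12$. Lemma 4.1 with $J=[\frac12,\infty)$ and $A=\sqrt{m\log m}$ gives
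$$\min(m,1/l)\le\Psi(ml)/l\le C\sqrt{m\log m}.\qquad∎$$

## 5. A sharp estimate for bounded profiles

Put $\xi=\omega x$ and $\|g\|^2=\langle g^2\rangle$. Let $\hat g_k$ denote Fourier coefficients in $\xi$.

**Proposition 5.1.** Fix $T>1$, and let $m\to\infty$ with $\omega^2/m\to1$. Let $w$ be even and periodic with $1/T\le w\le T$. No volume constraint is imposed. Write
$$v=w-1=\bar v+a\cos\xi+z,\qquad\delta^2=a^4+\bar v^2+\|z\|^2,$$
where $\hat z_k=0$ for $|k|\le1$. There is a quantity $\mathcal J(z)\ge0$ such that
$$\frac{\mathcal D}{\omega^2}\ge\frac{\lambda(\omega)}{\omega^2}\,\frac{a^2}2+(1-o(1))\mathcal J(z)-o(1)\delta^2.\tag{5.1}$$
For each fixed $k_0$ and large $m$, it satisfies
$$\mathcal J(z)\ge(1-o(1))\sum_{|k|<k_0}k^2|\hat z_k|^2,\qquad\mathcal J(z)\ge3\|z\|^2.\tag{5.2}$$
The $o(1)$ terms are uniform in $w$ and $s$.

*Proof.* Put
$$D_hg=\frac{g(x+h)-g(x)}{\omega h},\qquad\epsilon_h=h+\frac1m,\qquad K=m^{1/4}.$$
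Let $G$ be the convex function equal to $q^2$ for $|q|\le K/2$ and to $K|q|-K^2/4$ otherwise. Then $G(q)\le\min(q^2,K|q|)$. Define
$$\mathcal J(z)=\int\langle G(D_hz)\rangle\,d\nu(h).$$
In Steps 1 and 2, constants may depend on $T$.

*Step 1: a pointwise bound.* For two values $w_i=1+v_i\in[1/T,T]$, set
$$p=\frac{w_2-w_1}{\omega h},\qquad Y=\frac{m^2W(h;w_1^{2/m},w_2^{2/m})}{4\omega^2h^2\kappa(h)},\qquad\beta=\frac{2\gamma(h)-1-s}m .$$
By Lemma 3.1, $0\le\beta\le C\epsilon_h$. We claim that
$$Y\ge p^2\big[1+\beta(v_1+v_2)-C\epsilon_h(v_1^2+v_2^2+p^2)\big].\tag{5.3}$$

In (3.1), substitute $r=(1+t)^{2/m}$ and $r'=(1+t')^{2/m}$. Put $U=1/(rr')$ and $S=(r-r')^2/h^2$. Then $Y/p^2$ is the average, over $t,t'$ between $v_1$ and $v_2$, of
$$U^{\frac{1+s}2}\,\frac{\kappa(h\sqrt{U(1+S)})}{\kappa(h)}\ \ge\ U^{\frac{1+s}2}\big[1+\gamma-\gamma U(1+S)\big].$$
The inequality holds because $\tau\mapsto\kappa(\sqrt\tau)$ is convex. Now $S\le Cp^2/m$, and for $0\le b\le2$,
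$$U^b=1-\frac{2b}m(t+t')+O\Big(\frac{t^2+t'^2}m\Big).$$
Since $(1+\gamma)/m\le C\epsilon_h$, averaging gives (5.3).

*Step 2: proof of (5.1).* Take $v_1=v(x)$ and $v_2=v(x+h)$. Then $p=p_*+q$, where $p_*=D_h(a\cos\xi)$ and $q=D_hz$. We have $|p_*|\le|a|\le C$, and $\Delta z:=\omega hq$ is bounded. We claim that
$$Y\ge p_*^2+2p_*q+\beta(v_1+v_2)p_*^2+(1-o(1))G(q)-C\epsilon_h\big[a^2(v_1^2+v_2^2)+a^4\big]-o(1)|\Delta z|^2 .\tag{5.4}$$

Suppose first that $|q|\le K$. Expand (5.3) and use $2|v_ip_*q|\le a^2v_i^2+q^2$. The only error not displayed in (5.4) is $C\epsilon_h(q^2+q^4)$. Since $h|q|=|\Delta z|/\omega$,
$$\epsilon_h(q^2+q^4)\le\frac{1+K^2}mq^2+\frac{q^2+|\Delta z|^2}\omega+\frac{CK}\omega q^2=o(1)(q^2+|\Delta z|^2).$$

Suppose next that $|q|>K$. Then $\epsilon_h\le Cm^{-3/4}$ and $|p|\ge K':=K-|a|$. Divide the interval between $w_1$ and $w_2$ into equal pieces whose slopes $p_i$ satisfy $K'\le|p_i|\le2K'$. By superadditivity and (5.3),
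$$Y\ge(1-o(1))\sum p_i^2\ge(1-o(1))K|q| .$$
The first three terms on the right of (5.4) are at most $C|q|=o(1)K|q|$. So (5.4) holds in this case too.

Now average (5.4) in $x$. By orthogonality, $\langle p_*q\rangle=0$. The function $p_*^2$ contains only the modes $0,\pm2$, so
$$|\langle(v_1+v_2)p_*^2\rangle|\le2a^2(|\bar v|+\|z\|)\le C\delta^2 .$$
Also $a^2\|v\|^2\le C\delta^2$, $\langle|\Delta z|^2\rangle\le4\delta^2$, and $\int\epsilon_h\,d\nu\le C/m$. Integrating against $\nu$ gives (5.1).

*Step 3: proof of (5.2).* Let $\zeta$ be the projection of $z$ on the modes $|k|<k_0$. For large $m$, the function $g=D_h\zeta$ satisfies $|g|\le K/2$, so $G(q)\ge2qg-g^2$. Hence
$$\mathcal J(z)\ge\sum_{|k|<k_0}\omega^{-2}\lambda(|k|\omega)|\hat z_k|^2 .$$
With (3.7), this is the first inequality.

By convexity, $\Omega(h)=h\langle G(D_hz)\rangle$ is subadditive. Let $h_0\le1/m\le H$, and put $h_1=H/\lceil H/h_0\rceil\in[h_0/2,h_0]$. Averaging $\Omega(h_1)\le\Omega(h)+\Omega(h_1-h)$ over $h\in(0,h_1)$ gives
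$$\frac{\Omega(H)}H\le\frac{\Omega(h_1)}{h_1}\le\frac4{h_0}\int_0^{h_0}\frac{\Omega(h)}h\,dh .$$
By Lemma 3.1, the restriction of $\nu$ to $(0,1/m)$ is a mixture of uniform distributions on such intervals $(0,h_0)$, with total mass at least $c$. Thus $\langle G(D_Hz)\rangle\le C\mathcal J(z)$ for all $H\ge1/m$, with $C$ absolute.

Take $H=\tau/\omega$ with $\tau\in[1/k_0,2/k_0]$. For large $m$ we have $H\ge1/m$ and $|D_Hz|\le K/2$. Therefore $\|z(\xi+\tau)-z(\xi)\|^2\le C\tau^2\mathcal J(z)$. Averaging in $\tau$ yields
$$\sum_{|k|\ge k_0}|\hat z_k|^2\le Ck_0^{-2}\mathcal J(z).$$
Hence $\|z\|^2\le(\frac14+o(1)+Ck_0^{-2})\mathcal J(z)$. Taking $k_0$ large gives the second inequality. ∎

## 6. Proof of Theorem 1(a)

We use Weissler's inequality [W]: if $w\ge0$ on $\mathbb R/2\pi\mathbb Z$ and $\|w\|=1$, then
$$\langle w^2\log w\rangle\le\sum_k|k|\,|\hat w_k|^2 .\tag{6.1}$$

By (3.8) and Lemma 2.1, it suffices to show that every minimizer at $R=R_*$ is a cylinder when $m$ is large. Suppose not. Then there are sequences $m\to\infty$ and $s=s_m$, and nonconstant minimizing profiles $w$, with $\omega=\omega_*$. We have $L\asymp m^{-1/2}$ and $\lambda(\omega)/\omega^2=N/\omega^2\to1$.

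**Step 1: $w\to1$ almost everywhere in $\xi$, along a subsequence.**

Apply Lemma 4.1 with $A=b\sqrt m$, where $b$ is a large fixed number. By (3.6),
$$\int_2^\infty\Psi(mL\varphi)\,dt\le C(b^{-1}\operatorname{Ent}+b).$$
By (4.2), both $\operatorname{Ent}$ and this integral are bounded. The second inequality of (4.1) then gives, for $t_0\ge2$,
$$\limsup_{m\to\infty}\int_{t_0}^\infty(1+\log t)\varphi\,dt\le C\Psi(1/t_0).$$
So $f$ and $f\log f$ are uniformly integrable.

The functions $f$ are monotone on $(0,\pi)$ and bounded there by $\pi/\xi$. By Helly's theorem, $w\to w_\infty$ almost everywhere along a subsequence. Then $\|w_\infty\|=1$ and $\operatorname{Ent}/2\to\langle w_\infty^2\log w_\infty\rangle$.

Apply Proposition 5.1 to the truncation of $w$ to $[1/T,T]$. Let $m\to\infty$, then $k_0\to\infty$, then $T\to\infty$. With (3.6), we obtain
$$\|w_\infty'\|^2\le\liminf\mathcal D/\omega^2\le\langle w_\infty^2\log w_\infty\rangle .$$
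By (6.1), $w_\infty=1+\bar v+a\cos\xi$. Here $a^2/2=-2\bar v-\bar v^2$ and $-1\le\bar v\le0$. By (3.5) with $\sigma=0$,
$$\frac{a^2}2\le\langle e_0(w_\infty)\rangle\le\frac{a^2}2-\bar v^2\Big(1+\frac23\bar v\Big).$$
Hence $\bar v=a=0$.

**Step 2: the tails.**

Let $\tilde w$ be the truncation of $w$ to $[\frac12,\frac32]$. From now on $v=\tilde w-1=\bar v+a\cos\xi+z$, with $\delta$ as in Proposition 5.1. Put
$$d=\langle\tilde w^2\rangle-1,\qquad\varphi_0=\langle1_{|w-1|\ge1/2}\rangle .$$
By Step 1, $\delta$, $d$ and $\varphi_0$ tend to $0$. Where $|v|=\frac12$ we have $|z|\ge\frac14$, so $\varphi_0\le16\|z\|^2$.

Let $J_-=[\frac18,\frac14]$ and $J_+=[\frac94,\infty)$, and set
$$\Sigma=\int_{J_-\cup J_+}\Psi(\tilde\varphi)\,dt<\infty,\qquad\mathcal O=\frac{\mathcal D_{J_-}+\mathcal D_{J_+}}{\omega^2}.$$
The derivative of $t\mapsto e_\sigma(\sqrt t)$ is $(1-t^{-\sigma})/(2\sigma)$. Its absolute value is at most $t^{-1/2}-1$ for $t<1$, and at most $\log t$ for $t>1$. Since $1-\varphi$ is nondecreasing,
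$$|d|+\langle e_\sigma(w)-e_\sigma(\tilde w)\rangle\le\int_0^{1/4}\frac{1-\varphi}{\sqrt t}\,dt+\int_{9/4}^\infty(1+\log t)\varphi\,dt\le C\Sigma .\tag{6.2}$$

On $J_\pm$ we have $\tilde\varphi\le\varphi_0\to0$. So (4.1) gives $\Psi(\tilde\varphi)\le o(1)\Psi(mL\tilde\varphi)$ there. Apply Lemma 4.1 with $A=\sqrt m$. We may take $V\le\varphi_0$ for $J_-$, and $V\le\frac94\varphi_0+\Sigma$ for $J_+$. This gives $\Sigma\le o(1)(\mathcal O+\varphi_0+\Sigma)$, and therefore
$$\Sigma\le o(1)(\mathcal O+\|z\|^2).\tag{6.3}$$

**Step 3: the fourth-order term.**

Let $\ell=\bar v+a\cos\xi$, which tends to $0$ uniformly. We have $v^3=\ell^3+3\ell^2z+(v+2\ell)z^2$ and $v\le\frac12$. Thus $|\langle v^3\rangle|\le C\delta^2$, and
$$\tfrac13\langle v^3\rangle\le\frac{\bar va^2}2+\frac{a^2\|z\|}{2\sqrt2}+\frac{\|z\|^2}6+o(1)\delta^2 .$$
The definition of $d$ gives $\bar v+a^2/4=(d-\bar v^2-\|z\|^2)/2$. Consequently,
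$$\bar v^2+\frac{\bar va^2}2\le-\frac{a^4}{16}+d^2+\delta^4,\qquad\delta^2\le C(a^4+\|z\|^2+d^2).\tag{6.4}$$
Using (3.5) and $a^2\|z\|/(2\sqrt2)\le a^4/32+\|z\|^2$, we get
$$\langle e_\sigma(\tilde w)\rangle\le\frac{a^2}2-\frac{a^4}{32}+\frac{13}6\|z\|^2+d^2+o(1)\delta^2 .$$
On the other hand, superadditivity and Proposition 5.1 give
$$\frac{\mathcal D}{\omega^2}\ge\mathcal O+\frac N{\omega^2}\frac{a^2}2+3\|z\|^2-o(1)\delta^2 .$$
The terms in $a^2/2$ cancel exactly in the deficit. By (6.2)–(6.4) and minimality,
$$0\ge\frac{\mathcal D-N\langle e_\sigma(w)\rangle}{\omega^2}\ge(1-o(1))\Big(\mathcal O+\frac{a^4}{32}+\frac56\|z\|^2\Big).$$
So $\tilde w$ is constant for large $m$. This constant is close to $1$, hence $w=\tilde w$ is constant. This contradiction proves (a). ∎

**Remark 6.1.** Statement (a) fails for $n=9$ and $s$ near $1$. The formula for $\int h^2d\nu$ gives $R_*\to\sqrt7/2\pi<0.422$ as $s\to1$. For the classical perimeter, the ball of the same volume fits in one period and beats $C_R$ whenever $R<(8/9)^9|B^8|/|B^9|=0.426\ldots$ On these two sets, $(1-s)P$ converges to the same multiple of the classical perimeter.

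## 7. Proof of Theorem 1(b) and (c)

For $\tau>0$ let
$$H_G^\tau(X)=\int_{|Z-X|>\tau}\frac{1-2\chi_G(Z)}{|X-Z|^{n+s}}\,dZ .$$
This quantity decreases when $G$ increases.

**Lemma 7.1.** Let $E$ be a minimizer of volume $\mu$. Let $A$ be a periodic set of positive finite volume per period. Let $t:A\to\mathbb R$ be measurable and periodic with null level sets, and put $A_X=\{Z\in A:t(Z)<t(X)\}$.

(i) If $A\cap E=\emptyset$ and $H^\tau_{E\cup A_X}(X)\le\Lambda$ for all $X\in A$ and $\tau>0$, then $\Lambda\ge(1-\sigma)I(\mu)/\mu$.

(ii) Suppose $A\subset E$, and that for $\tau<1$ the functions $H^\tau_{E\setminus A_X}(X)$ have a common lower bound that is integrable on one period of $A$. If their lower limit as $\tau\to0$ is at least $\Lambda$, then $\Lambda\le I(\mu)/\mu$.

*Proof.* Choose a sublevel set $A'$ of $t$ with arbitrarily small volume $\delta>0$ per period. Let $P^\tau$ be $P$ with the truncated kernel. By symmetry, the self-interaction of $A'$ is twice the part where $t(Z)<t(X)$. In the two cases, respectively, this gives
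$$P^\tau(E\cup A')-P^\tau(E)=\int H^\tau_{E\cup A_X}(X)\,dX,\qquad
P^\tau(E)-P^\tau(E\setminus A')=\int H^\tau_{E\setminus A_X}(X)\,dX,$$
with integrals over one period of $A'$.

Let $\tau\to0$, using Fatou's lemma in case (ii). We get $I(\mu+\delta)\le I(\mu)+\Lambda\delta$ in case (i), and $I(\mu-\delta)\le I(\mu)-\Lambda\delta$ in case (ii). Now apply Lemma 2.1 and let $\delta\to0$. ∎

We estimate curvatures along lines:
$$H_G^\tau(X)=\frac1s\int_{S^{n-1}}j^\tau(\theta)\,d\theta,\qquad
j^\tau(\theta)=\frac s2\int_{|l|>\tau}\frac{1-2\chi_G(X+l\theta)}{|l|^{1+s}}\,dl .$$
If the line meets $G$ in a segment of length $l$ with an endpoint at $X$, then $j^\tau=\max(l,\tau)^{-s}$. So the unit ball has nonlocal mean curvature
$$H_B=\frac1s\int_{S^{n-1}}|2\theta_e|^{-s}d\theta,$$
where $e$ is the normal and $\theta_e=\theta\cdot e$.

Let $\mathbb E$ be expectation for the probability measure proportional to $|\theta_e|^{-s}d\theta$. In an orthonormal basis starting with $e$, the squared coordinates have the Dirichlet distribution with parameters $(\frac{1-s}2,\frac12,\dots,\frac12)$. In particular,
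$$\mathbb E(\theta\cdot e')^2\le1/m\quad\text{for every unit vector }e'.\tag{7.1}$$

### 7.1. Unduloids

We have $|B^n|/|B^m|\asymp n^{-1/2}$. So the hypotheses of (b) give $R\ge(1+\varepsilon)/2$ for large $n$. In the normalization of Section 3, this means $m^{-1/2}\le L\le2/(1+\varepsilon)$.

The curvature of $C_1$ is $(1-\sigma)P_0/|B^m|$, and its chords have length $2|\theta_e|/(1-\theta_1^2)$. By Jensen's inequality,
$$\frac{(1-\sigma)P_0}{|B^m|}=H_B\,\mathbb E(1-\theta_1^2)^s\ge H_B\Big(\frac{m-2-s}{m-1-s}\Big)^s .$$
Jensen's inequality also gives $\langle f^{1-\sigma}\rangle\ge e^{-\sigma\operatorname{Ent}}$. By (3.2) and Corollary 4.2,
$$(1-\sigma)I(\mu)/\mu\ge H_B(1-o(1))^s.\tag{7.2}$$
The same corollary shows that $E\supset\{|x|<d,\ |y|<b\}$, where $d=m^{-3/4}$ and $b=2^{-1/m}$.

Fix $r>1$ with $r-\sqrt{r^2-1}>1/(1+\varepsilon)$, and put $t_0=-d-\sqrt{r^2-b^2}$. For large $n$ we have $L/2-r<t_0$. Define
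$$t(x,y)=\operatorname{dist}(x,L\mathbb Z)-\sqrt{r^2-|y|^2},\qquad A=\{|y|<b,\ t<t_0\}\setminus E .$$
Let $X\in A$. By symmetry we may assume that its first coordinate lies in $[d,L/2]$. Then $X$ lies on the spherical part of the boundary of the convex cap
$$F=B_r(t(X)e_1)\cap\{x>-d\}.$$
Since $t(X)<t_0$, all points of $F$ have $|y|<b$. Those with $|x|<d$ lie in $E$. The others satisfy $t<t(X)$. Hence $F\subset E\cup A_X$.

A chord of $F$ starting at $X$ has length at least $\min(2r|\theta_e|,\,2d/|\theta_1|)$. By Jensen's inequality and (7.1),
$$H^\tau_{E\cup A_X}(X)\le H_Br^{-s}\,\mathbb E\Big(1+\frac{r|\theta_e\theta_1|}d\Big)^s\le H_B\Big(\frac1r+\frac1{md}\Big)^s .$$
For large $n$, independently of $s$, this is smaller than the right side of (7.2). By Lemma 7.1(i), $A$ is null.

Since $L/2-r<t_0$, the set $E$ therefore contains a cylinder around the whole axis. So $\inf u>0$. Lemma 2.2 and (3.8) give the rest of (b). ∎

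### 7.2. Droplets

Now rescale so that $\mu=|B^n|$. Then $L/2\ge1+2\varepsilon$. Constants may depend on $\varepsilon$. Comparison with an array of unit balls gives
$$\frac{I(\mu)}\mu\le\frac{\operatorname{Per}_s(B^n)}{|B^n|}=\frac n{n-s}H_B .\tag{7.3}$$
Put $b=n^{-1/(4m)}$. By (2.2), for large $n$ we have $u(x)<b$ whenever $\operatorname{dist}(x,L\mathbb Z)\ge\varepsilon/4$.

Fix a smooth function $\zeta$ with $0\le\zeta'\le1$, equal to $0$ on $[0,\varepsilon/2]$ and to $1$ on $[1+\varepsilon,\infty)$. Put $\psi(x)=\zeta(\operatorname{dist}(x,L\mathbb Z))^2$. Then $\psi'^2\le4\psi$ and $|\psi''|\le C$. Define
$$A=\{(x,y)\in E:\ \psi(x)>0,\ y\ne0,\ |y|^2+\psi(x)>b^2\},\qquad t=\frac{b^2-|y|^2}{\psi(x)}\in(0,1).$$
It suffices to prove that $A$ is null, since then $u=0$ almost everywhere on $\{\psi=1\}$.

*A comparison quadric.* Fix $X=(x_0,y_0)\in A$, and put $Q(x,y)=|y|^2+t(X)\psi(x)-b^2$. Then $Q(X)=0$. Write $\nabla Q(X)=2ge$ with $|e|=1$. Since $\psi'^2\le4\psi$, we have $|y_0|\le g\le b$.

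Let $G=(E\setminus A_X)\cap B_2(X)$. For a constant $\Gamma=\Gamma(\varepsilon)\ge1$ we have, up to a null set,
$$G-X\subset\{Z:\ 2g\,e\cdot Z+|Z|^2-\Gamma Z_1^2\le0\}.\tag{7.4}$$
Indeed, at points of $G$ with $\operatorname{dist}(x,L\mathbb Z)\ge\varepsilon/4$ we have $Q\le0$, and Taylor's formula applies. At the other points, $|Z_1|\ge\varepsilon/4$ and $2g\,e\cdot Z+|Z|^2\le8$.

*The curvature of $G$.* Put $l_0=2g|\theta_e|/\Gamma$. By (7.4), on the line of direction $\theta$ the complement of $G$ contains a segment of length $l_0$ starting at $X$. It also contains all points with $|l|>2$. Hence
$$j^\tau(\theta)\ge2^{1-s}-l_0^{-s}\qquad(\tau<1).\tag{7.5}$$
This bound is integrable in $\theta$. Its integral is integrable over a period of $A$, because $g\ge|y_0|$.

Call $\theta$ *bad* if $\Gamma\theta_1^2>\frac12$. In the other directions, $G$ meets the line inside a segment of length $2g|\theta_e|/(1-\Gamma\theta_1^2)$ with an endpoint at $X$. Using (7.5) for the bad directions, we obtain
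$$(2g|\theta_e|)^s\liminf_{\tau\to0}j^\tau\ \ge\ 1-2s\Gamma\theta_1^2-1_{\rm bad}\big[s\Gamma+2(1-g^s)+2(1-|\theta_e|^s)\big].$$
By (7.1), $\mathbb E1_{\rm bad}\le C/n$. We also have
$$\mathbb E[1_{\rm bad}(1-|\theta_e|^s)]\le Cs/n .$$
This is immediate for $s\ge\frac12$. For $s<\frac12$, the left side is at most $s$ times the uniform spherical average of $1_{\rm bad}|\theta_e|^{-1/2}\log(1/|\theta_e|)$. The bad set has uniform measure at most $Ce^{-cn}$, and $\theta_e$ has density at most $C\sqrt n$. Hölder's inequality with exponents $3$ and $3/2$ gives the bound.

By Fatou's lemma, for large $n$,
$$\liminf_{\tau\to0}\frac{H_G^\tau(X)}{H_B}\ge g^{-s}\Big[1-\frac{Cs}n-\frac Cn(1-g^s)\Big]\ge1-\frac{Cs}n+\frac{g^{-s}-1}2 .$$

*Conclusion.* Summing over periods, and using $sH_B\ge2^{-s}|S^{n-1}|$,
$$\int_{E\setminus B_2(X)}|X-Z|^{-n-s}dZ\le C2^{-n}|B^n|\le C2^{-n}sH_B .$$
Also $g^{-s}-1\ge s\log(1/b)=s\log n/(4m)$. Therefore
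$$\liminf_{\tau\to0}H^\tau_{E\setminus A_X}(X)\ge H_B\Big(1+\frac{s\log n}{8m}-\frac{Cs}n\Big).$$
For large $n$, independently of $s$, this exceeds the right side of (7.3). By Lemma 7.1(ii), $A$ is null. This proves (c). ∎

## 8. Proof of Theorem 2

Theorem 1(a) and (3.7) cover all large $n$, and [S1] covers $n=2$. It remains to find, for each fixed $m\ge2$, a threshold independent of $s$. Constants may now depend on $m$.

For $s\le\frac12$ we use [S2, Corollary 1.3]. The threshold $T_{m,s}$ there is defined by the conditions $(\mathrm I_1)$ and $(\mathrm{II}_1)$ on a number $x$. Divide each by the coefficient of $x^s$. For $x\ge1$ and $s\le\frac12$, both then follow from $x^s\ge1+Cs$. Hence $T_{m,s}\le e^C$.

Now let $s\ge\frac12$. Consider a minimizer normalized as in Section 3, with $L\le1$. Identities (3.1)–(3.3) hold for all $m\ge2$. They give
$$(1-s)\int_0^\infty\langle W\rangle\,dh\le(1-s)P_0\,\sigma\operatorname{Ent}\le C\operatorname{Ent}.\tag{8.1}$$

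Let $t_0\in[\frac14,2]$ be the larger of $\frac14$ and a median of $f$. Put $\eta(t)=\min(1,|t-t_0|)$ and $\Phi(t)=t\log(t/t_0)-t+t_0$. We claim that
$$\operatorname{Ent}\le\langle\Phi(f)\rangle=\int_{t_0}^\infty\varphi\log\frac t{t_0}\,dt+\int_0^{t_0}(1-\varphi)\log\frac{t_0}t\,dt\le C\int_{1/8}^\infty\eta\,\Psi(\tilde\varphi)\,dt.\tag{8.2}$$
The first inequality is $\log t_0\le t_0-1$. For the integral over $(t_0,\infty)$, use $\tilde\varphi=\varphi\le1/t$. For the other integral, if $t_0$ is a median, use that $1-\varphi=\tilde\varphi$ is nondecreasing on $(0,t_0)$. Otherwise that integral is at most $\frac14$, while the last integral in (8.2) is at least $\frac14\int_{1/2}^\infty\varphi\ge\frac18$.

Let $g=\max(f,\frac18)$, $g_1=g(x)$ and $g_2=g(x+h)$. For bounded $h$ we have $\kappa(h)\ge ch^{-2-s}$. The proof of (4.3) therefore gives, for $h\le1$ and $0\le A\le1$,
$$W\ge ch^{-s}\Big(\frac{A|g_2-g_1|}h-A^2\max(g_1,g_2)\Big).$$
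Take $A=\max(\eta(g_1),\eta(g_2))$. Then
$$A|g_2-g_1|\ge\Big|\int_{g_1}^{g_2}\eta\,dt\Big|,\qquad\langle A^2\max(g_1,g_2)\rangle\le C\langle\Phi(f)\rangle .$$
Integrate over $0<h<L/2$, using the layer-cake formula (4.4) with weight $\eta$ and Chebyshev's inequality as before. With (8.2), we obtain
$$(1-s)\int_0^\infty\langle W\rangle\,dh\ge(cL^{-s}-C)\langle\Phi(f)\rangle\ge(cL^{-1/2}-C)\langle\Phi(f)\rangle .$$
For $L$ small, depending only on $m$, (8.1) forces $\langle\Phi(f)\rangle=0$. So $f$ is constant. ∎

## 9. Proof of Theorem 3

Constants now depend on $n$ and $s$. Rescale so that $|F|=|B|$, where $B$ is the unit ball. Then $L=1/\rho\to\infty$. Put $\eta=L^{-n-s-2}$. We must show that $F\subset B_C$ and $\operatorname{Def}(F)\asymp\eta$.

Since $I(|B|)\le\operatorname{Per}_s(B)$, Lemma 2.2 gives a density estimate that is uniform in $L\ge4$. By (2.2), $|E\cap B_1(X)|\to0$ as $|X|\to\infty$ with $|x|\le L/2$, uniformly in $L$. Hence $F\subset B_C$.

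For a set $G$ in a fixed ball and $L$ large, the periodic extension of $G$ has energy
$$\operatorname{Per}_s(G)-\int_G\int_Gg(X-Z),\qquad g(Z)=\sum_{k\ne0}|Z+kLe_1|^{-n-s}.$$
By Taylor's formula, as $L\to\infty$,
$$\tilde g:=\frac{g-g(0)}\eta\longrightarrow Q(Z)=c\big((n+s+2)Z_1^2-|Z|^2\big)\quad\text{in }C^1_{\rm loc},$$
with $c>0$. Put $V(G)=\int_G\int_G\tilde g(X-Z)$. Then $F$ minimizes $\operatorname{Per}_s-\eta V$ among subsets of a fixed large ball with volume $|B|$. Since $V$ is translation invariant and $\tilde g$ is locally uniformly bounded,
$$|V(F)-V(B)|\le C\operatorname{Def}(F).\tag{9.1}$$

*Upper bound.* The quantitative fractional isoperimetric inequality [FFMMM, Theorem 1.1] states that $\operatorname{Per}_s(F)-\operatorname{Per}_s(B)\ge c\operatorname{Def}(F)^2$ when $|F|=|B|$. Comparison with $B$ and (9.1) give $c\operatorname{Def}(F)^2\le C\eta\operatorname{Def}(F)$.

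*Lower bound.* Let $T_t=\operatorname{diag}(e^t,e^{-t/m},\dots,e^{-t/m})$. The function
$$\operatorname{Per}_s(T_tB)=\int_B\int_{B^c}|T_t(X-Z)|^{-n-s}$$
is smooth in $t$ and minimal at $t=0$. So it is at most $\operatorname{Per}_s(B)+Ct^2$. On the other hand,
$$\frac d{dt}\Big|_{t=0}\int_B\int_BQ(T_t(X-Z))=2c(n+s+2)\int_B\int_B(X_1-Z_1)^2>0 .$$
Hence $V(T_tB)\ge V(B)+c't$ for small $t>0$, uniformly for large $L$. Taking $t$ to be a small multiple of $\eta$ gives
$$\operatorname{Per}_s(F)-\eta V(F)\le\operatorname{Per}_s(B)-\eta V(B)-c''\eta^2 .$$
Since $\operatorname{Per}_s(F)\ge\operatorname{Per}_s(B)$, we get $V(F)-V(B)\ge c''\eta$. By (9.1), $\operatorname{Def}(F)\ge\eta/C$. ∎
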